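\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,enumitem,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\per}[1]{\mathsf{per}(#1)}
\newcommand{\add}[1]{\mathsf{add}(#1)}
\newcommand{\thick}[1]{\mathsf{thick}(#1)}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\kk}{\mathbf{k}}
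\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\title{Fishing for complements is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
No algorithm decides whether a presilting complex over a finite-dimensional algebra admits a complement. Over every field we construct a single algebra and a computable sequence of partial tilting modules, each of which is either a summand of a tilting module or a maximal presilting object that is not silting. Telling the two cases apart is equivalent to the halting problem. The proof realises an arbitrary complex of bimodules as an obstruction to completion, and encodes Diophantine equations in bimodules by means of slopes of vector bundles on an elliptic curve.
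\end{abstract}

\maketitle

%============================================================================
\section{Introduction}
%============================================================================

Which partial tilting modules are direct summands of tilting modules? In projective dimension at most one, all of them are, by a lemma of Bongartz \cite{Bo}. Rickard and Schofield \cite{RS} found that this fails in projective dimension two. Chang and Tang \cite{CT} have recently shown that it can fail even when the module has as many indecomposable summands as the algebra has simple modules. The obstruction is one of finiteness: Angeleri H\"ugel and Coelho \cite{AC} proved that a complement always exists if it is allowed to be infinitely generated.

Silting theory has followed the same course. Presilting complexes admit complements over piecewise hereditary algebras \cite{BY,DF} and over silting-discrete algebras \cite{AM}, but not in general \cite{LZ,JSW,Ka}. Angeleri H\"ugel, Pauksztello and Vit\'oria \cite{APV} set out to find necessary and sufficient conditions. They show that a presilting complex $X$ over a finite-dimensional algebra always has a large complement. They also show that it has a perfect one exactly when there is a silting object $S\geq X$ whose co-t-structure can be averaged with that of $X$. The choice of $S$ matters, and the criterion does not say where to look for it. This leaves the question whether some finite test, applied to $X$ itself, detects the existence of a complement.

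We prove that there is no such test, either for silting complexes or for tilting modules, even if the algebra is fixed in advance.

\begin{introtheorem}[Theorem~\ref{main}] \label{A}
Let $\kk$ be a field and $\Sigma\subseteq\bN$ a recursively enumerable set. There are a finite-dimensional $\kk$-algebra $\Lambda$ and a computable sequence $(X_c)_{c\in\bN}$ of partial tilting $\Lambda$-modules of bounded projective dimension, all defined over the prime field, such that the following hold.
\begin{enumerate}
\item If $c\in\Sigma$, then $X_c$ is a direct summand of a tilting module.
\item If $c\notin\Sigma$, then $X_c$ is a maximal presilting object of $\per{\Lambda}$ and is not silting.
\end{enumerate}
\end{introtheorem}

Taking for $\Sigma$ the halting set, we see that completion to a tilting module, to a tilting complex and to a silting complex are all undecidable, and so is maximality. Moreover, the size of the smallest complement admits no computable bound (Corollary~\ref{consequences}). We are not aware of earlier work on the decidability of these problems.

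The proof passes through a condition attached to a bounded complex $M$ of bimodules over an algebra $A$. Call an object $Y$ of $\per{A}$ \emph{$M$-compatible} if
\[
\Hom(Y,Y\otimes_A M[>0])=0.
\]
The first half of the argument turns this condition into a complement problem.

\begin{introtheorem}[Theorem~\ref{realisation} and Remark~\ref{single}] \label{B}
Let $A$ be a finite-dimensional algebra of finite global dimension over an algebraically closed field, and let $M$ be a bounded complex of finite-dimensional $A$-bimodules. There are a finite-dimensional algebra $\Lambda$ and a presilting object $X$ in $\per{\Lambda}$ such that the following hold.
\begin{enumerate}
\item If $\per{A}$ contains an $M$-compatible silting object, then $X$ admits a complement.
\item If $\per{A}$ contains no nonzero $M$-compatible object, then $X$ is maximal.
\end{enumerate}
\end{introtheorem}

The algebra $\Lambda$ is modelled on the three-vertex algebra of Bondal and Kuznetsov \cite{Ku}, which is the counterexample of Liu and Zhou \cite{LZ}. That algebra is gentle, so its objects can be classified. No classification is available in our setting. We replace it by a lemma of linear algebra, in the spirit of Ringel's theorem that exceptional modules are tree modules \cite{Ri} and of the iterated coverings used by Weist \cite{We}.

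The second half (Theorem~\ref{encoding}) attaches to a Diophantine system a pair $(A,M)$ for which one of the two hypotheses of Theorem~\ref{B} always holds. A solution of the system gives an $M$-compatible tilting object, while any nonzero $M$-compatible object gives a solution. Here $A$ is a tensor power of a tubular algebra, and the unknowns are slopes of bundles on an elliptic curve. Tensor products add slopes, the Fourier--Mukai transform inverts them, and Grothendieck's splitting theorem on $\bP^1$ detects integers.

Section~\ref{sec:prelim} recalls silting reduction and the passage from complexes to modules. Section~\ref{sec:trivial} studies presilting objects over certain trivial extensions, and Section~\ref{sec:complements} deduces Theorem~\ref{B}. The Diophantine encoding occupies Section~\ref{sec:diophantine}. Theorem~\ref{A} and its consequences are proved in Section~\ref{sec:undecidable}.

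%============================================================================
\section{Preliminaries} \label{sec:prelim}
%============================================================================

\subsection{Conventions}

Algebras are nonzero and finite dimensional over a field $\kk$, unless they are called dg algebras. Modules are finite-dimensional right modules unless stated otherwise. An unadorned tensor product of algebras or modules is taken over $\kk$, and tensor products over an algebra are derived. We write $\per{\Lambda}$ for the category of perfect complexes, and $\bN$ contains $0$.

An object $X$ of a triangulated category $\mathsf{T}$ is \emph{presilting} if $\Hom(X,X[>0])=0$, and \emph{silting} if moreover $\thick{X}=\mathsf{T}$. These are the classic notions of \cite{APV}. A \emph{complement} of $X$ is an object $Z$ such that $X\oplus Z$ is silting. A presilting object $X$ is \emph{maximal} if $X\oplus Z$ is presilting only for $Z$ in $\add{X}$. A module of finite projective dimension is \emph{partial tilting}, respectively \emph{tilting}, if it is presilting, respectively silting, in $\per{\Lambda}$. In an exceptional sequence $(E_1,\dots,E_s)$ we have $\RHom(E_i,E_i)=\kk$ and $\RHom(E_j,E_i)=0$ for $j>i$.

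\begin{definition}
Let $M$ be a bounded complex of $A$-bimodules. An object $Y$ of $\per{A}$ is \emph{$M$-compatible} if $\Hom(Y,Y\otimes_AM[i])=0$ for all $i>0$.
\end{definition}

\subsection{Silting reduction}

For a presilting object $X$ in $\per{\Lambda}$, put
\[
\mathsf{Z}_X=\{Z\in\per{\Lambda}\mid \Hom(X,Z[>0])=0=\Hom(Z,X[>0])\}.
\]

\begin{theorem}[{Iyama--Yang \cite[\S3]{IY}}] \label{IY}
The quotient functor induces an equivalence $\mathsf{Z}_X/[\add{X}]\to\per{\Lambda}/\thick{X}$. It is bijective on $\Hom(Z,Z'[i])$ for all $Z,Z'$ in $\mathsf{Z}_X$ and all $i>0$.
\end{theorem}

\begin{lemma} \label{reduction}
Let $X$ be a presilting object in $\per{\Lambda}$.
\begin{enumerate}
\item $X$ is maximal if and only if $\per{\Lambda}/\thick{X}$ has no nonzero presilting object.
\item Suppose that $X$ and $T$ are complexes of projectives in degrees $[-w,w]$, and that $T$ is silting in $\per{\Lambda}/\thick{X}$. Then $X$ has a complement which is a complex of projectives in degrees $[-3w,3w]$.
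\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is immediate from Theorem~\ref{IY}.

For (2), note that $\Hom(X,T[i])=0$ for $i>2w$. For $i=2w,\dots,1$ in turn, replace $T$ by the cone of an $\add{X[-i]}$-precover. The result $T'$ lies in degrees $[-w,3w]$ and satisfies $\Hom(X,T'[>0])=0$. We have $\Hom(T',X[i])=0$ for $i>2w$. For $i=2w,\dots,1$ in turn, replace $T'$ by the cocone of an $\add{X[i]}$-preenvelope. This only adds objects of $\add{X[i-1]}$, so it preserves the first vanishing.

We obtain $Z$ in $\mathsf{Z}_X$, lying in degrees $[-3w,3w]$ and isomorphic to $T$ in the quotient. The object $X\oplus Z$ is presilting by Theorem~\ref{IY}. It generates $\per{\Lambda}$ because $Z$ generates the quotient.
\end{proof}

\subsection{Complexes as modules}

For a finite interval of integers $I=[a,b]$, let $\Theta_I$ be the path algebra of $a\to a+1\to\dots\to b$ modulo the paths of length two. Its left modules are the complexes of vector spaces concentrated in degrees $I$. We use this algebra in two ways.

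\begin{lemma} \label{total}
There is a full exceptional sequence in $\per{\Theta_I}$ whose first term $E_I$ has the following property: $E_I\otimes_{\Theta_I}-$ sends a left $\Theta_I$-module to the complex it defines.
\end{lemma}

\begin{proof}
Take $E_I=(e_a\Theta_I\to\dots\to e_b\Theta_I)$, with $e_i\Theta_I$ in degree $i$. It resolves the simple top of $e_b\Theta_I$, so $(E_I,e_a\Theta_I,\dots,e_{b-1}\Theta_I)$ is a full exceptional sequence.
\end{proof}

The second use is the passage from presilting complexes to modules; compare Chang and Tang \cite[Theorem 3.1]{CT}. Modules over $\Lambda^\sharp=\Lambda\otimes\Theta_I^{\op}$ are complexes of $\Lambda$-modules in degrees $I$. For $a\leq i<b$, let $D_i$ be the complex $\Lambda\xrightarrow{1}\Lambda$ in degrees $i,i+1$, and put $D=\bigoplus D_i$.

\begin{lemma} \label{modules}
Let $P$ be a presilting complex of projective $\Lambda$-modules in degrees $I$. Then $P^\sharp=P\oplus D$ is a partial tilting $\Lambda^\sharp$-module, and
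\[
\per{\Lambda^\sharp}/\thick{P^\sharp}\simeq\per{\Lambda}/\thick{P}.
\]
In particular, $P^\sharp$ is tilting if and only if $P$ is silting, and $P^\sharp$ is a maximal presilting object if and only if $P$ is.
\end{lemma}

\begin{proof}
The module $\Lambda^\sharp$ is the sum of $D$ and the stalk complex $\Lambda$ in degree $b$, and there are no nonzero maps from $D$ to this stalk. Hence totalisation induces an equivalence $\per{\Lambda^\sharp}/\thick{D}\simeq\per{\Lambda}$.

By descending induction on $i$, a projective $\Lambda$-module placed in degree $i$ has projective dimension at most $b-i$ over $\Lambda^\sharp$. So $P$ has projective dimension at most $b-a$. It lies in $\mathsf{Z}_D$, since $D$ is projective and $\RHom_{\Lambda^\sharp}(P,D_i)=\RHom_\Lambda(P^{i+1},\Lambda)$. Now apply Theorem~\ref{IY} and Lemma~\ref{reduction}(1).
\end{proof}

%============================================================================
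\section{Presilting objects over trivial extensions} \label{sec:trivial}
%============================================================================

In this section $\kk$ is algebraically closed. An $N$-compatible presilting object over $A$ induces a presilting object over the dg trivial extension $A\ltimes N$. In general there are other presilting objects, which are not induced. We show that a compatible object can nevertheless be recovered, provided that $N$ is doubled and all its positive shifts are added.

\begin{lemma} \label{leaf}
Let $\Gamma$ be an algebra, $W$ a $\Gamma$-bimodule and $\delta_1,\delta_2\in W$. Suppose that
\[
\Gamma\longrightarrow W\oplus W,\qquad \phi\longmapsto(\phi\delta_1-\delta_1\phi,\ \phi\delta_2-\delta_2\phi)
\]
is surjective. Then $eWe=0$ for some nonzero idempotent $e$ of $\Gamma$.
\end{lemma}

\begin{proof}
To a decomposition $1=\sum_u e_u$ into nonzero orthogonal idempotents we attach a quiver. It has an arrow $a\colon u\to v$ of colour $i$ whenever $\delta_a:=e_v\delta_ie_u$ is nonzero. Call the decomposition \emph{folded} if each vertex has at most one incoming and at most one outgoing arrow of each colour. The trivial decomposition is folded. Choose a folded one with as many idempotents as possible.

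We claim that the underlying graph of its quiver is a forest. Suppose instead that an arrow $a_0$ lies on an unoriented cycle, possibly a loop. By surjectivity there is $\phi$ whose commutator with $\delta_i$ is $\delta_{a_0}$ when $i$ is the colour of $a_0$, and is zero for the other colour. Put $\phi_u=e_u\phi e_u$. For an arrow $a\colon u\to v$ of colour $i$, foldedness gives $\delta_ie_u=\delta_a=e_v\delta_i$. Therefore
\[
\phi_v\delta_a-\delta_a\phi_u=c_a\delta_a,
\]
where $c_{a_0}=1$ and $c_a=0$ for $a\neq a_0$.

Write $e_u=\sum_{\lambda}e_{u,\lambda}$ for the decomposition of $e_u$ according to the generalised eigenvalues of $\phi_u$ in $e_u\Gamma e_u$. The element $x=e_{v,\lambda'}\delta_ae_{u,\lambda}$ satisfies
\[
(\phi_v-\lambda')x-x(\phi_u-\lambda)=(c_a+\lambda-\lambda')x.
\]
The operator on the left is nilpotent on $e_{v,\lambda'}We_{u,\lambda}$, so $x=0$ unless $\lambda'=\lambda+c_a$. Hence the $e_{u,\lambda}$ again form a folded decomposition. By maximality each $\phi_u$ has a single eigenvalue $\lambda_u$, and then $\lambda_v=\lambda_u+c_a$ for every arrow $a\colon u\to v$. Summing around the cycle gives $0=\pm1$. This proves the claim.

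A finite forest has a vertex $u$ which meets at most one arrow. If $i$ is a colour that does not occur at $u$, then $e_u\delta_i=0=\delta_ie_u$. Thus $e_u(\phi\delta_i-\delta_i\phi)e_u=0$ for all $\phi$, and surjectivity gives $e_uWe_u=0$.
\end{proof}

\begin{proposition} \label{descent}
Let $A$ be an algebra, $N$ a bounded complex of $A$-bimodules, and
\[
B=A\ltimes\bigoplus_{j\geq0}N[j]^{\oplus2}.
\]
If $\per{B}$ contains a nonzero presilting object, then $\per{A}$ contains a nonzero presilting object which is $N$-compatible.
\end{proposition}

\begin{proof}
For $0\leq r\leq\infty$ put $B_r=A\ltimes\bigoplus_{0\leq j<r}N[j]^{\oplus2}$, so that $B_0=A$ and $B_\infty=B$. Let $r<s$ and let $Z$ be in $\per{B_s}$. Write $Z'=Z\otimes_{B_s}B_r$ and $\bar Z=Z\otimes_{B_s}A$. The fibre of $Z\to Z'$ is $\bigoplus_{r\leq j<s}\bar Z\otimes_AN[j]^{\oplus2}$. Taking $r=0$, we see that $Z\neq0$ implies $\bar Z\neq0$. For any $r$, adjunction gives exact sequences
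\begin{multline} \label{les}
\Hom(Z,Z[i])\longrightarrow\Hom(Z',Z'[i])\\
\xrightarrow{\ \partial\ }\bigoplus_{r\leq j<s}\Hom(\bar Z,\bar Z\otimes_AN[i+j+1])^{\oplus2}\longrightarrow\Hom(Z,Z[i+1]).
\end{multline}
For finite $r$, consider the following statement.
\begin{itemize}
\item[$(*_r)$] There is a nonzero presilting object $Z$ in $\per{B_r}$ with $\Hom(\bar Z,\bar Z\otimes_AN[>r])=0$.
\end{itemize}
We have to prove $(*_0)$.

\smallskip
{\bf Step 1:} {\it The statement $(*_r)$ holds for some $r$.}

Let $Z$ be a nonzero presilting object in $\per{B}$. Since $\bar Z$ is perfect and $N$ is bounded, there is $r\geq0$ with $\Hom(\bar Z,\bar Z\otimes_AN[>r])=0$. By \eqref{les} with $s=\infty$, the object $Z'$ is presilting.

\smallskip
{\bf Step 2:} {\it The statement $(*_{r+1})$ implies $(*_r)$.}

Let $Z$ be as in $(*_{r+1})$, and use \eqref{les} with $s=r+1$. For $i\geq1$ the third term vanishes, so $Z'$ is presilting. For $i=0$ we find that $\partial\colon\Gamma\to W\oplus W$ is surjective, where
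\[
\Gamma=\End(Z')\quad\text{and}\quad W=\Hom(\bar Z,\bar Z\otimes_AN[r+1]).
\]
Both are finite dimensional, since $B_r$ is.

To compute $\partial$, choose a semifree model of $Z$. As a graded module it is $Z'\oplus(\bar Z\otimes_AN[r])^{\oplus2}$. The off-diagonal part of its differential is a pair of closed $B_r$-linear maps $Z'\to\bar Z\otimes_AN[r]$ of degree one, with classes $\delta_1,\delta_2\in W$. Extend an endomorphism $\phi$ of $Z'$ diagonally to $Z$ and take its commutator with the differential. This shows that $\partial(\phi)=\pm(\phi\delta_i-\delta_i\phi)_{i=1,2}$.

By Lemma~\ref{leaf} there is a nonzero idempotent $e$ of $\Gamma$ with $eWe=0$. The corresponding summand of $Z'$ satisfies $(*_r)$.
\end{proof}

%============================================================================
\section{Complements} \label{sec:complements}
%============================================================================

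We now obtain dg algebras as in Proposition~\ref{descent} by silting reduction from ordinary algebras. An auxiliary algebra $H$ will allow the bimodule to vary while $\Lambda$ stays fixed.

\subsection{The construction}

Let $K$ be the Kronecker algebra. For $p\in\bP^1(\kk)$, let $S_p$ be the corresponding two-dimensional regular module. Recall that $\RHom_K(S_p,S_q)=0$ for $p\neq q$, and that $\RHom_K(S_p,K)[1]$ is the $\kk$-dual of $S_p$, because $\tau S_p\cong S_p$.

Fix an algebra $A$ of finite global dimension, an algebra $H$, a left $H$-module $\mathbf L$, and an $(H\otimes A)$-$A$-bimodule $\mathbf M$. Put
\[
A_K=A\otimes K,\qquad R=A\otimes\kk[\varepsilon]/(\varepsilon^2),\qquad
\mathbf U=\mathbf L\otimes A\otimes S_0,\qquad \mathbf V=(\mathbf M\otimes S_\infty)^{\oplus2}.
\]
Then $\mathbf U$ and $\mathbf V$ are $(H\otimes R)$-$A_K$-bimodules on which $\varepsilon$ acts by zero. Define
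\[
\Lambda=\begin{pmatrix}A_K&0\\ \mathbf U\oplus\mathbf V&H\otimes R\end{pmatrix},
\]
with diagonal idempotents $e$ and $f$, so that $e\Lambda f=0$. We identify $\per{A_K}$ with $\thick{e\Lambda}$. It contains all bounded complexes of $A_K$-modules, since $A_K$ has finite global dimension.

Now let $M$ be a bounded complex of $A$-bimodules. Suppose that $(E_1,\dots,E_s)$ is a full exceptional sequence of bounded complexes of projective $H$-modules such that
\begin{equation} \label{select}
E_1\otimes_H\mathbf L\cong\kk\quad\text{and}\quad E_1\otimes_H\mathbf M\cong M[1]
\end{equation}
in the derived categories of vector spaces and of $A$-bimodules, respectively. Put
\[
U=E_1\otimes_H\mathbf U\cong A\otimes S_0,\qquad V=E_1\otimes_H\mathbf V\cong(M[1]\otimes S_\infty)^{\oplus2},
\]
\[
Q_j=E_j\otimes_Hf\Lambda,\qquad X'=E_1\otimes_H(f\Lambda/\mathbf U).
\]
There is a triangle
\begin{equation} \label{triangle}
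U\longrightarrow Q_1\longrightarrow X'\longrightarrow U[1],
\end{equation}
so $X'$ is perfect. Choose $n$ such that $X'$ and all the $Q_j$ are represented by complexes of projectives in a common interval of length $n$, and set
\[
X=X'\oplus Q_2[n]\oplus Q_3[2n]\oplus\dots\oplus Q_s[(s-1)n].
\]

\subsection{Existence of complements}

\begin{theorem} \label{realisation}
The object $X$ is presilting but not silting in $\per{\Lambda}$, and the following hold.
\begin{enumerate}
\item If $T$ is an $M$-compatible silting object in $\per{A}$, then $T\otimes K$ is silting in $\per{\Lambda}/\thick{X}$. In particular, $X$ admits a complement.
\item If $X$ is not maximal then, after extending scalars to an algebraic closure of $\kk$, there is a nonzero $M$-compatible object in $\per{A}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1:} {\it The object $X$ is presilting.}

We have $X'e=V$ and $X'f=E_1\otimes R$. Hence
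\[
\RHom(Q_j,Q_i)=\RHom(E_j,E_i)\otimes R,\qquad \RHom(Q_j,X')=\RHom(E_j,E_1)\otimes R,
\]
and $\RHom(U,X')=\RHom_{A_K}(U,V)=0$. By \eqref{triangle}, the left action of $R$ on $X'$ induces a quasi-isomorphism $R\to\RHom(X',X')$. So each displayed summand of $X$ is presilting, and there are no morphisms of any degree from a later summand to an earlier one. The choice of $n$ rules out morphisms of positive degree in the other direction.

\smallskip
{\bf Step 2:} {\it Let $N=\RHom_{A_K}(A\otimes S_0,A_K)\otimes_A(M[1]\otimes S_\infty)$ and
\[
B=A_K\ltimes\bigoplus_{j\geq0}N[j]^{\oplus2}.
\]
The idempotent completion of $\per{\Lambda}/\thick{X}$ is equivalent to $\per{B}$, in such a way that an object $Y$ of $\per{A_K}$ corresponds to $Y\otimes_{A_K}B$.}

The subcategories $\thick{Q_2,\dots,Q_s}$ and $\thick{e\Lambda,X'}$ generate $\per{\Lambda}$, and there are no nonzero morphisms from the first to the second. The quotient is therefore $\thick{e\Lambda,X'}/\thick{X'}$.

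Let $\tilde U\to U$ be a resolution by projective $R$-$A_K$-bimodules, and let $\tilde X$ be the cone of $\tilde U\to Q_1$. This is a K-projective model of $X'$ with a left action of $R$. We use Drinfeld's description of Verdier quotients \cite[\S3]{Dr}. Adjoin freely a contraction of $\tilde X$ to the dg category with objects $e\Lambda$ and $\tilde X$, and let $\mathcal D$ be the resulting dg endomorphism algebra of $e\Lambda$. Then the idempotent completion of our quotient is $\per{\mathcal D}$. As a complex of $A_K$-bimodules, $\mathcal D$ is the cone of the composition map
\begin{equation} \label{bar}
\RHom(\tilde X,e\Lambda)\otimes_{\RHom(\tilde X,\tilde X)}\RHom(e\Lambda,\tilde X)\longrightarrow A_K,
\end{equation}
where the tensor product is computed by the bar resolution.

Give $\mathbf V$ weight one and the remaining entries of $\Lambda$ weight zero. Both $e\Lambda$ and $\tilde X$ are induced from the subalgebra of weight zero. So the Hom complexes between them are graded by weight, and $\mathcal D=\bigoplus_{m\geq0}\mathcal D_m$. Now $\RHom(\tilde X,\tilde X)\simeq R$ and $\RHom(\tilde X,e\Lambda)\simeq\RHom_{A_K}(U,A_K)[-1]$ have their cohomology in weight zero, while $\RHom(e\Lambda,\tilde X)\simeq V$ has its cohomology in weight one. By \eqref{bar}, the map $A_K\to\mathcal D_0$ is a quasi-isomorphism, $\mathcal D_m$ is acyclic for $m\geq2$, and
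\[
\mathcal D_1\simeq\RHom_{A_K}(U,A_K)\otimes_RV\simeq N^{\oplus2}\otimes\big(\kk\otimes_{\kk[\varepsilon]/(\varepsilon^2)}\kk\big)\simeq\bigoplus_{j\geq0}N[j]^{\oplus2}
\]
as complexes of $A_K$-bimodules. The quasi-isomorphisms $\mathcal D\to\mathcal D/\mathcal D_{\geq2}\leftarrow A_K\ltimes\mathcal D_1$ prove the claim. Since $\per{B}\neq0$, the object $X$ is not silting.

\smallskip
{\bf Step 3:} {\it Statement (1) holds.}

For $Y$ in $\per{A_K}$ put $Y_p=\RHom_K(S_p,Y)[1]$, an object of $\per{A}$. Under $\per{K}\simeq\Db(\bP^1)$ this is the derived fibre of $Y$ at $p$, and $Y\mapsto Y_p$ is left adjoint to $-\otimes S_p$. We have $Y\otimes_{A_K}N=(Y_0\otimes_AM)\otimes S_\infty$, and hence
\begin{equation} \label{fibres}
\Hom(Y,Y\otimes_{A_K}N[i])\cong\Hom(Y_\infty,Y_0\otimes_AM[i]).
\end{equation}
The silting object $Y=T\otimes K$ has $Y_p\cong T^{\oplus2}$ for every $p$, so it is $N$-compatible. It follows that $Y\otimes_{A_K}B$ is silting in $\per{B}$. Now use Step 2 and Lemma~\ref{reduction}(2).

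\smallskip
{\bf Step 4:} {\it Statement (2) holds.}

If $X$ is not maximal, then $\per{B}$ contains a nonzero presilting object by Lemma~\ref{reduction}(1). This persists under extension of scalars, so we may assume that $\kk$ is algebraically closed. Proposition~\ref{descent} gives a nonzero $N$-compatible presilting object $Y$ in $\per{A_K}$.

The connected group $\mathrm{GL}_2$ acts on $A_K$ through the arrows of $K$. The twists of $Y$ by its elements form an algebraic family of complexes with fixed terms. None of them has self-extensions of degree one, so each has an open orbit in the variety of such complexes \cite{HS}. They are therefore all isomorphic. As $\mathrm{GL}_2$ is transitive on $\bP^1$, all the objects $Y_p$ are isomorphic. They are nonzero, because a nonzero object of $\Db(\bP^1)$ has a nonzero fibre. By \eqref{fibres}, the object $Y_0$ is $M$-compatible.
\end{proof}

\begin{remark} \label{single}
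Every bounded complex $M$ can be obtained in this way. Take $H=\Theta_I$ for a large interval $I$, let $\mathbf L$ and $\mathbf M$ be the complexes $\kk$ and $M[1]$ regarded as modules, and apply Lemma~\ref{total}. This proves Theorem~\ref{B}.

If we take $A=H=\mathbf L=\mathbf M=\kk$, omit $\varepsilon$ and keep only one copy of $S_\infty$, then $\Lambda$ is the algebra of \cite{Ku,LZ}. The second copy is there for Lemma~\ref{leaf}. The loop $\varepsilon$ produces the shifts $N[j]$ that drive the induction in Proposition~\ref{descent}.
\end{remark}

%============================================================================
\section{Diophantine equations and bimodules} \label{sec:diophantine}
%============================================================================

The constructions in this section are defined over the prime field and commute with extension of scalars.

\subsection{A normal form}

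\begin{lemma} \label{normal form}
Let $\Sigma\subseteq\bN$ be recursively enumerable. There is a finite system of equations in unknowns $x_1,\dots,x_d$, each of one of the forms
\[
x_l=0,\qquad x_l=1,\qquad x_l=x_i+x_j,\qquad x_l(x_i+x_j)=x_ix_j,
\]
with $l\neq1$ in the first two and $i\neq j$ in the last two, such that
\begin{enumerate}
\item $c\in\Sigma$ if and only if the system has a solution in $\bN^d$ with $x_1=c$;
\item every solution in $\bN^d$ satisfies $x_i+x_j>0$ for each equation of the last form.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, there are polynomials $P,P'$ with coefficients in $\bN$ such that $c\in\Sigma$ if and only if $P(c,y)=P'(c,y)$ has a solution $y$ in natural numbers. Introducing new unknowns, we reduce to the constants $0$ and $1$, sums and products. Unknowns can be copied by adding $0$.

Products can be expressed by sums and the function $t(x)=x(x+1)$, since $t(x+y)=t(x)+t(y)+2xy$. Finally, $z=t(x)$ is equivalent to the pair of equations $x'=x+1$ and $x(x'+z)=x'z$, in which $x'>0$.
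\end{proof}

We fix such a system. Let $\mathcal P_c$ be the system obtained by adding the equation $x_1=c$. We call the equations of the third and fourth forms \emph{additive} and \emph{harmonic}.

\subsection{Tilting bundles with prescribed slope}

If $\operatorname{char}\kk\neq2$, let $\bE$ be the elliptic curve $y^2=x^3-x$, with $G=\boldsymbol\mu_2$ scaling $y$. If $\operatorname{char}\kk=2$, let $\bE$ be the curve $y^2+y=x^3$, with $G=\boldsymbol\mu_3$ scaling $x$. Let $o$ be the origin. The stack $[\bE/G]$ is a weighted projective line of type $(2,2,2,2)$ or $(3,3,3)$. By \cite{GL} it has a tilting bundle $\cT$ whose endomorphism algebra $C$ is a canonical algebra, of global dimension two. We regard $\cT$ as a bundle on $\bE$ with a left action of $C$. Then $-\otimes_C\cT\colon\per{C}\to\Db(\bE)$ is the functor that forgets the $G$-action.

By the \emph{slopes} of a vector bundle on $\bE$ we mean the slopes of its Harder--Narasimhan factors. We write $V|_o$ for the derived fibre at $o$. Let $\Phi$ be the Fourier--Mukai transform with kernel $\cO(\Delta-\bE\times o-o\times\bE)$. The following facts hold in every characteristic; see \cite{At,Mu} and \cite[Chapter 14]{Po}. Let $V$ and $V'$ be semistable bundles of slopes $\mu$ and $\mu'$.
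\begin{enumerate}[label=(E\arabic*)]
\item \label{E1} $V\otimes V'$ is semistable of slope $\mu+\mu'$.
\item \label{E2} $H^1(V)=0$ if $\mu>0$, and $H^0(V)=0$ if $\mu<0$.
\item \label{E3} $\Phi$ is an autoequivalence which acts by $(\rk,\deg)\mapsto(\deg,-\rk)$. If $\mu>0$, then $\Phi V$ is a semistable bundle of slope $-1/\mu$. If $\mu<0$, the same is true of $\Phi V[1]$.
\end{enumerate}
Let $\pi\colon\bE\to\bP^1$ be the double cover given by $x$, so that $\pi^*\cO(1)=\cO(2o)$. Put $\pi_+V=(\pi_*V)(1)$. This has rank $2\rk V$ and degree $\deg V$. By the \emph{degrees} of a bundle on $\bP^1$ we mean the degrees of its line bundle summands. Since $\RG(\pi_+V(-q-1))=\RG(V(-2q\,o))$, fact \ref{E2} gives the following for every bundle $V$ and every integer $q$.
\begin{enumerate}[label=(E\arabic*),resume]
\item \label{E4} If all slopes of $V$ are greater than $2q$, then all degrees of $\pi_+V$ are at least $q$. If all slopes of $V$ are less than $2q$, then all degrees of $\pi_+V$ are at most $q$.
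\end{enumerate}

The next lemma is a form of the tubular mutations of Lenzing and Meltzer \cite{LM}.

\begin{lemma} \label{dense}
Every nonempty open interval of $\mathbb R$ contains all the slopes of some tilting bundle on $[\bE/G]$.
\end{lemma}

\begin{proof}
The line bundle $\cO(o)$ and the kernel of $\Phi$ come from $G$-invariant divisors. So $-\otimes\cO(o)$ and $\Phi$ lift, together with their inverses, to $\Db([\bE/G])$. Call a real number \emph{good} if each of its neighbourhoods contains all the slopes of some tilting bundle. The bundles $\Phi(\cT(n\,o))$, for $n\gg0$, show that $0$ is good. The set of good numbers is closed. It is stable under $\mu\mapsto\mu\pm1$ and, away from $0$, under $\mu\mapsto-1/\mu$. Hence it contains $\mathbb Q$, and so it is all of $\mathbb R$.
\end{proof}

\subsection{The bimodule}

Let $A=C^{\otimes(d+1)}$, with factors numbered $0,1,\dots,d$. The factors $1,\dots,d$ carry the unknowns. The factor $0$ controls the precision to which they are known.

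By a \emph{formula} we mean an expression $F(V_0,\dots,V_d)$ with values in $\Db(\bE)$ in which each $V_i\in\Db(\bE)$ occurs exactly once, and which is built from $\otimes$, $\Phi$, $\RG$, $(-)|_o$ and shifts. When we write a formula, any variable $V_i$ that is not displayed is understood to occur as a factor $V_i|_o$. The complex $F(\cT,\dots,\cT)$ has a left action of $A$, so it defines a functor
\[
F\colon\per{A}\to\Db(\bE),\qquad FY=Y\otimes_AF(\cT,\dots,\cT).
\]
For $Y=Y^0\otimes\dots\otimes Y^d$ we have $FY=F(Y^0\otimes_C\cT,\dots,Y^d\otimes_C\cT)$.

The rank and degree of $F(V_0,\dots,V_d)$ are multilinear in the pairs $(\rk V_i,\deg V_i)$. Substituting $(1,\mu_i)$ for these pairs gives polynomials $r_F$ and $d_F$ in $\mu_0,\dots,\mu_d$. For $J\subseteq\{0,\dots,d\}$, put $\mu_J=\prod_{j\in J}\mu_j$. Let $W_J$ be the tensor product whose $j$-th factor is $\RG(\cT)$ for $j\in J$ and $\cT|_o$ for $j\notin J$. Given $Y$ in $\per{A}$, define $\langle\mu_J\rangle=\chi(Y\otimes_AW_J)$, and extend linearly. The group $K_0(\per{A})$ is spanned by tensor products, so
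\begin{equation} \label{moments}
\rk FY=\langle r_F\rangle\quad\text{and}\quad\deg FY=\langle d_F\rangle.
\end{equation}

For $1\leq l\leq d$, let $\cE_l$ consist of the following formulas $S$ in the variables $V_1,\dots,V_d$. Each of them is meant to have slope close to $2x_l$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l}
S&r_S&d_S&\\ \hline
V_l&1&\mu_l&\\
V_l\otimes\RG(V_j)&\mu_j&\mu_j\mu_l&\text{for each } j\neq l,\ 1\leq j\leq d\\
V_i\otimes V_j&1&\mu_i+\mu_j&\text{for each equation } x_l=x_i+x_j\\
\Phi(\Phi V_i\otimes\Phi V_j)[1]&\mu_i+\mu_j&\mu_i\mu_j&\text{for each equation } x_l(x_i+x_j)=x_ix_j
\end{array}
\]
Each $S$ gives three formulas in $V_0,\dots,V_d$. We also need two auxiliary families, indexed by subsets $J\subseteq\{0,\dots,d\}$ and indices $i\notin J$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
F&r_F&d_F\\ \hline
S^+=S\otimes\RG(V_0)&\mu_0r_S&\mu_0d_S\\
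S^-=S\otimes\Phi V_0&\mu_0r_S&\mu_0d_S-r_S\\
S^0=S|_o\otimes V_0&r_S&\mu_0r_S\\
P_{i,J}=V_i\otimes\bigotimes_{j\in J}\RG(V_j)&\mu_J&\mu_J\mu_i\\
\Phi P_{i,J}&\mu_J\mu_i&-\mu_J
\end{array}
\]
Let $\cS$ be the finite set of all formulas in the second table.

Finally, we attach two finite sets of functors $\per{A}\to\Db(\bP^1)$ to each $l$. The \emph{lower bounds} for $l$ are the $\pi_+S^-$, and the \emph{upper bounds} for $l$ are the $\pi_+S^+$, where $S\in\cE_l$. If $\mathcal P_c$ contains an equation $x_l=a$ with $a$ constant, we add the functor $Y\mapsto(Y\otimes_AW_\emptyset)\otimes\cO(a)$ to both sets.

Consider the following conditions on an object $Y$ of $\per{A}$.
\begin{enumerate}[label=(C\arabic*)]
\item \label{C1} $\Hom(FY,FY\otimes\cO(o)[>0])=0$ for all $F\in\cS$.
\item \label{C2} $\Hom(FY|_o,F'Y|_o[>0])=0$ for all $F,F'\in\cS$.
\item \label{C3} $\Hom(FY,F'Y(-1)[>0])=0$ whenever $F$ is a lower bound and $F'$ an upper bound for the same $l$.
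\item \label{C4} $\Hom(\pi_+S_1^+Y,\pi_+S_2^0Y(-2)[>0])=0$ for all $S_1,S_2\in\cE_1\cup\dots\cup\cE_d$.
\end{enumerate}
For vector bundles, \ref{C3} says that no degree of $FY$ exceeds a degree of $F'Y$. Likewise, \ref{C4} says that every degree of $\pi_+S_2^0Y$ strictly exceeds every degree of $\pi_+S_1^+Y$.

Each condition has the form $\Hom(Y\otimes_A\cF,Y\otimes_A\cF'[>0])=0$. Here $\cF$ and $\cF'$ are bounded complexes of coherent sheaves with a left action of $A$, on $\bE$, on $\bP^1$ or on a point. Since $Y$ is perfect,
\[
\RHom(Y\otimes_A\cF,Y\otimes_A\cF')\cong\RHom_A\big(Y,Y\otimes_A\RHom(\cF,\cF')\big).
\]
Let $M_c$ be the direct sum of these complexes $\RHom(\cF,\cF')$, represented by a bounded complex of finite-dimensional $A$-bimodules. Then $Y$ is $M_c$-compatible if and only if it satisfies \ref{C1}--\ref{C4}.

The parameter $c$ enters only through a twist of $\cF$ or $\cF'$ by $\cO(c)$. Hence
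\begin{equation} \label{parameter}
M_c\cong M'\oplus\RG(\bP^1,\cG^+(c))\oplus\RG(\bP^1,\cG^-(-c)),
\end{equation}
where $M'$ is a bounded complex of $A$-bimodules, the $\cG^\pm$ are bounded complexes of coherent sheaves of $A$-bimodules, and none of these depends on $c$.

\subsection{Compatible objects and solutions}

\begin{theorem} \label{encoding}
The following are equivalent for $c\in\bN$.
\begin{enumerate}
\item The system $\mathcal P_c$ has a solution in $\bN^d$.
\item There is an $M_c$-compatible tilting object in $\per{A}$ which is a complex of projectives in degrees $[-2(d+1),d+1]$.
\item There is a nonzero $M_c$-compatible object in $\per{A}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): Let $(q_1,\dots,q_d)$ be a solution and put $q_0=2+\max_lq_l$. Choose $\eta>0$ with $2\eta<1/(2q_0+\eta)$, and put $m_i=2q_i+\eta$ for $0\leq i\leq d$. For a formula $F$, write $s_F=d_F(m)/r_F(m)$. For every $S\in\cE_l$ we have
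\[
2q_l<s_S\leq2q_l+2\eta.
\]
This is clear for the first three rows of the first table. For the last row, the function $h(a,b)=ab/(a+b)$ satisfies $h(2q_i,2q_j)=2q_l$, and its derivative in the direction $(1,1)$ lies between $1/2$ and $1$. It follows that
\begin{equation} \label{strict}
s_{S^-}=s_S-1/m_0<2q_l<s_{S^+}<2q_l+2\quad\text{and}\quad s_{S^0}=m_0>2q_0.
\end{equation}

By Lemma~\ref{dense}, choose tilting objects $T_i$ in $\per{C}$ corresponding to bundles whose slopes are all very close to $m_i$. Each $T_i$ has cohomology only in degrees $0$ and $1$, so it is a complex of projectives in degrees $[-2,1]$. Put $T=T_0\otimes\dots\otimes T_d$.

All the $m_i$ are positive. By \ref{E1}--\ref{E3}, each $FT$ with $F\in\cS$ is therefore a vector bundle in degree zero, with slopes as close to $s_F$ as we please. This gives \ref{C1} and \ref{C2}. By \eqref{strict} and \ref{E4}, for $S\in\cE_l$ the degrees of $\pi_+S^-T$ are at most $q_l$, those of $\pi_+S^+T$ lie in $\{q_l,q_l+1\}$, and those of $\pi_+S^0T$ are at least $q_0$. A constant equation for $x_l$ contributes only the degree $q_l$. This gives \ref{C3} and \ref{C4}.

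(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1): Let $Y\neq0$ satisfy \ref{C1}--\ref{C4}.

\smallskip
{\bf Step 1:} {\it After a shift of $Y$, every $FY$ with $F\in\cS$ is a nonzero vector bundle in degree zero, and $\langle\mu_J\rangle>0$ for all $J$.}

The object $FY$ is a direct sum of shifts of bundles and torsion sheaves. A nonzero torsion sheaf $\mathcal N$ has $\Ext^1(\mathcal N,\mathcal N\otimes\cO(o))\neq0$, so \ref{C1} excludes torsion. By \ref{C2}, all the bundles that occur, for all $F\in\cS$, lie in the same degree. We may assume that it is zero.

A bundle of rank zero has degree zero. Applying this to $P_{i,J}Y$ and $\Phi P_{i,J}Y$, and using \eqref{moments}, we see that $\langle\mu_J\rangle$ and $\langle\mu_J\mu_i\rangle$ are nonnegative and vanish together. So either all the $\langle\mu_J\rangle$ are positive or all of them are zero.

In the second case every $P_{i,J}Y$ vanishes, and hence $Y\otimes_AW_J=0$ for all $J$. Now $\cO$ and $\cO_o$ generate $\Db(\bE)$ as a thick subcategory. So the thick subcategory of $\per{C^{\op}}$ generated by $\RG(\cT)$ and $\cT|_o$ contains $\RG(\bE,\cT\otimes\cT^\vee)$. It then contains $C$, which is the $G$-invariant summand of this complex. Thus the $W_J$ generate $\per{A^{\op}}$ and $Y=0$, a contradiction.

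Hence all the $\langle\mu_J\rangle$ are positive, and so are all the ranks $\langle r_F\rangle$.

\smallskip
{\bf Step 2:} {\it For $S\in\cE_l$ put $\sigma_S=\langle\mu_0d_S\rangle/(2\langle\mu_0r_S\rangle)$. There are $q_1,\dots,q_d\in\bN$ such that, with $Q=\max(1,q_1,\dots,q_d)$ and $\theta=1/(4Q+4)$, we have}
\begin{equation} \label{close}
0\leq\sigma_S-q_l\leq\theta\quad\textit{for all } S\in\cE_l.
\end{equation}

By \eqref{moments}, the average degrees of $\pi_+S^+Y$, $\pi_+S^0Y$ and $\pi_+S^-Y$ are, respectively,
\[
\sigma_S,\qquad \rho_S:=\frac{\langle\mu_0r_S\rangle}{2\langle r_S\rangle},\qquad \sigma_S-\frac1{4\rho_S}.
\]
Let $q_l$ be the largest degree of $FY$, as $F$ runs through the lower bounds for $l$. By \ref{C3},
\[
\sigma_S-\frac1{4\rho_S}\leq q_l\leq\sigma_S\quad\text{for all }S\in\cE_l.
\]
Since $\sigma_S>0$, some degree of $\pi_+S^+Y$ is at least $\max(1,q_l)$. So \ref{C4} gives $\rho_{S}\geq Q+1$ for every $S$, which proves \eqref{close}. Finally, $q_l>-\theta$ forces $q_l\geq0$.

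\smallskip
{\bf Step 3:} {\it The tuple $(q_1,\dots,q_d)$ solves $\mathcal P_c$.}

For a constant equation $x_l=a$, the degree $a$ occurs both in a lower bound and in an upper bound for $l$. So $q_l=a$.

For an additive equation $x_l=x_i+x_j$, linearity of $\langle-\rangle$ gives $\sigma_{V_i\otimes V_j}=\sigma_{V_i}+\sigma_{V_j}$. By \eqref{close}, $|q_l-q_i-q_j|\leq2\theta<1$, and so $q_l=q_i+q_j$.

For a harmonic equation, let $\alpha$, $\beta$ and $\gamma$ be the numbers $\sigma_S$ for the formulas $V_i\otimes\RG(V_j)\in\cE_i$, $V_j\otimes\RG(V_i)\in\cE_j$ and $\Phi(\Phi V_i\otimes\Phi V_j)[1]\in\cE_l$. Explicitly,
\[
\alpha=\frac{\langle\mu_0\mu_i\mu_j\rangle}{2\langle\mu_0\mu_j\rangle},\qquad
\beta=\frac{\langle\mu_0\mu_i\mu_j\rangle}{2\langle\mu_0\mu_i\rangle},\qquad
\gamma=\frac{\langle\mu_0\mu_i\mu_j\rangle}{2\langle\mu_0\mu_i\rangle+2\langle\mu_0\mu_j\rangle}.
\]
Hence $\gamma(\alpha+\beta)=\alpha\beta$. By \eqref{close}, both $\alpha\beta-q_iq_j$ and $\gamma(\alpha+\beta)-q_l(q_i+q_j)$ lie between $0$ and
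\[
4Q\theta+2\theta^2=\frac{Q}{Q+1}+\frac1{8(Q+1)^2}<1.
\]
The integers $q_iq_j$ and $q_l(q_i+q_j)$ therefore differ by less than one, and so they are equal.
\end{proof}

%============================================================================
\section{Undecidability} \label{sec:undecidable}
%============================================================================

A sequence of modules is \emph{computable} if there is an algorithm which, given $c$, returns matrices over the prime field describing the $c$-th module.

\begin{theorem} \label{main}
Let $\kk$ be a field and let $\Sigma\subseteq\bN$ be recursively enumerable. There are a finite-dimensional $\kk$-algebra and a computable sequence $(X_c)_{c\in\bN}$ of partial tilting modules over it, of bounded projective dimension and all defined over the prime field, such that the following hold.
\begin{enumerate}
\item If $c\in\Sigma$, then $X_c$ is a direct summand of a tilting module.
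\item If $c\notin\Sigma$, then $X_c$ is a maximal presilting object and is not silting.
\end{enumerate}
Both statements remain true after any extension of $\kk$.
\end{theorem}

\begin{proof}
Take $A$ and $M_c$ from Section~\ref{sec:diophantine}. We make all choices over the prime field. The argument then applies to every field of the given characteristic.

\smallskip
{\bf Step 1:} {\it A single algebra $\Lambda$ realises all the $M_c$.}

Let $\cV=(\cO\oplus\cO(1))\boxtimes(\cO\oplus\cO(1))$ be the standard tilting bundle on $\bP^1\times\bP^1$, with endomorphism algebra $H_0$. Fix a rational point $p$ of $\bP^1$. In the notation of \eqref{parameter}, put
\[
\cG=(M'\otimes\cO_{(p,p)})\oplus(\cG^+\boxtimes\cO_p)\oplus(\cO_p\boxtimes\cG^-),
\]
so that $M_c\cong\RG(\cG(c,-c))$. Let $\mathbf L$ be the fibre of $\cV$ at $(p,p)$. Let $\mathbf M$ be a bounded complex of finite-dimensional $(H_0\otimes A)$-$A$-bimodules representing $\RG(\cV\otimes\cG)[1]$. Choose an interval $I$ containing the degrees in which $\mathbf L$ and $\mathbf M$ live, and regard both as modules over $H=H_0\otimes\Theta_I$.

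The line bundles $\cO(c,-c)$, $\cO(c+1,-c)$, $\cO(c,1-c)$, $\cO(c+1,1-c)$ give a full exceptional sequence in $\per{H_0}$. Tensor it with the sequence of Lemma~\ref{total} and order the products lexicographically. We obtain a full exceptional sequence in $\per{H}$ which satisfies \eqref{select} with $M=M_c$. Section~\ref{sec:complements} now provides an algebra $\Lambda$, independent of $c$, and for each $c$ a presilting object of $\per{\Lambda}$, which we denote by $Z_c$.

\smallskip
{\bf Step 2:} {\it The complexes $Z_c$ are computable and lie in a fixed interval of degrees.}

A line bundle on $\bP^1$ corresponds to a preprojective Kronecker module or to a shifted preinjective one. So our exceptional objects are given by explicit complexes of projectives, in degrees bounded independently of $c$. The object $Z_c$ is obtained from them by tensoring with fixed bimodules and taking a minimal projective resolution. This is linear algebra over the prime field. Since $A\otimes S_0$ has projective dimension one, the triangle \eqref{triangle} bounds the degrees of that resolution independently of $c$. In particular, one integer $n$ serves for all $c$. Fix $w\geq2d+2$ such that every $Z_c$ lies in degrees $[-w,w]$.

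\smallskip
{\bf Step 3:} {\it Passing to modules gives the required sequence.}

If $c\in\Sigma$, then Theorem~\ref{encoding}, Theorem~\ref{realisation}(1) and Lemma~\ref{reduction}(2) give a complement of $Z_c$ in degrees $[-3w,3w]$. If $c\notin\Sigma$, then by Theorem~\ref{encoding} there is no nonzero $M_c$-compatible object, even over an algebraic closure of $\kk$. By Theorem~\ref{realisation}, $Z_c$ is then maximal and not silting.

Apply Lemma~\ref{modules} with the interval $[-3w,3w]$. The algebra $\Lambda^\sharp$ and the modules $X_c=Z_c^\sharp$, of projective dimension at most $6w$, have the required properties.
\end{proof}

\begin{corollary} \label{consequences}
Over every field there is a finite-dimensional algebra with the following properties.
\begin{enumerate}
\item For each of the following conditions, no algorithm decides whether a given partial tilting module, defined over the prime field, satisfies it:
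\begin{enumerate}[label=(\alph*)]
\item it is a direct summand of a tilting module;
\item it is a direct summand of a tilting complex;
\item it is a direct summand of a silting complex;
\item it is a maximal presilting object.
\end{enumerate}
\item There is no computable function $g$ with the following property: whenever $X_c$ has a complement, it has one which is a complex of projectives of total dimension at most $g(c)$ in degrees $[-g(c),g(c)]$.
\item If $\mathrm{ZFC}$ is consistent, then some $X_c$ has no complement, but $\mathrm{ZFC}$ does not prove this.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the set $\Sigma$ of codes of Turing machines that halt on the empty input. For $X_c$, each of (a), (b) and (c) is equivalent to $c\in\Sigma$. Since $X_c$ is never silting, (d) is equivalent to $c\notin\Sigma$. This proves (1).

Suppose that $g$ exists. Then $c\in\Sigma$ if and only if, over an algebraic closure of $\kk$, there is a complex $Z$ within the stated bounds such that $X_c\oplus Z$ is presilting and $Z\notin\add{X_c}$. This is a first-order sentence in the language of fields, computable from $c$. The theory of algebraically closed fields of a given characteristic is decidable, so $\Sigma$ would be decidable. This proves (2).

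For (3), let $c$ be the code of a machine that searches for a contradiction in $\mathrm{ZFC}$, and apply G\"odel's second incompleteness theorem.
\end{proof}

\begin{remark}
By \cite{AC,APV}, every $X_c$ has a large complement. What cannot be decided is whether a finite-dimensional one exists or, equivalently, whether some silting object satisfies the averaging criterion of \cite{APV}.

The algebras constructed here have infinite global dimension, because of the loop $\varepsilon$. We do not know whether the complement problem remains undecidable for algebras of finite global dimension.
\end{remark}

\begin{thebibliography}{JSW}

\bibitem[AM]{AM} T.~Aihara and Y.~Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory \textbf{11} (2017), 1287--1315.

\bibitem[AC]{AC} L.~Angeleri H\"ugel and F.~U.~Coelho, \emph{Infinitely generated complements to partial tilting modules}, Math. Proc. Cambridge Philos. Soc. \textbf{132} (2002), 89--96.

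\bibitem[APV]{APV} L.~Angeleri H\"ugel, D.~Pauksztello and J.~Vit\'oria, \emph{Fishing for complements}, arXiv preprint, February 2024.

\bibitem[At]{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bo]{Bo} K.~Bongartz, \emph{Tilted algebras}, Lecture Notes in Math. \textbf{903}, Springer, 1981, 26--38.

\bibitem[BY]{BY} T.~Br\"ustle and D.~Yang, \emph{Ordered exchange graphs}, in: Advances in representation theory of algebras, Eur. Math. Soc., 2013, 135--193.

\bibitem[CT]{CT} W.~Chang and Q.~Tang, \emph{Tilting completion and full-rank self-orthogonal modules}, arXiv:2608.20722.

\bibitem[DF]{DF} W.~Dai and C.~Fu, \emph{A reduction approach to silting objects for derived categories of hereditary categories}, Colloq. Math. \textbf{170} (2022).

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

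\bibitem[GL]{GL} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. \textbf{1273}, Springer, 1987, 265--297.

\bibitem[HS]{HS} B.~Huisgen-Zimmermann and M.~Saor\'in, \emph{Geometry of chain complexes and outer automorphisms under derived equivalence}, Trans. Amer. Math. Soc. \textbf{353} (2001), 4757--4777.

\bibitem[IY]{IY} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

\bibitem[JSW]{JSW} H.~Jin, S.~Schroll and Z.~Wang, \emph{A complete derived invariant and silting theory for graded gentle algebras}, arXiv:2303.17474.

\bibitem[Ka]{Ka} M.~Kalck, \emph{A finite dimensional algebra with a phantom (a corollary of an example by J.~Krah)}, arXiv:2304.08417.

\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{A simple counterexample to the Jordan--H\"older property for derived categories}, arXiv:1304.0903.

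\bibitem[LM]{LM} H.~Lenzing and H.~Meltzer, \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}, CMS Conf. Proc. \textbf{14} (1993), 313--337.

\bibitem[LZ]{LZ} Y.-Z.~Liu and Y.~Zhou, \emph{A negative answer to Complement Question for presilting complexes}, arXiv:2302.12502.

\bibitem[Ma]{Ma} Yu.~V.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Mu]{Mu} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem[Po]{Po} A.~Polishchuk, \emph{Abelian varieties, theta functions and the Fourier transform}, Cambridge Univ. Press, 2003.

\bibitem[RS]{RS} J.~Rickard and A.~Schofield, \emph{Cocovers and tilting modules}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 1--5.

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. \textbf{275/276} (1998), 471--493.

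\bibitem[We]{We} T.~Weist, \emph{Localization in quiver moduli spaces}, Represent. Theory \textbf{17} (2013), 382--425.

\end{thebibliography}

\end{document}
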